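\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\NASH}{\mathit{NASH}}

\begin{document}

\title{A Telescoping Proof of the $O({\log n\over \log\log n})$ Bound on the Price of Stability
for Undirected Single Sink Network Design Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the Shapley network design game, each of $n$ selfish players picks a path between two given
vertices of a network, and the users of an edge pay equal shares of its cost.
Li proved that the price of stability is $O(\log n/\log\log n)$ when the network is undirected
and all players have the same sink. We give a simpler proof.
The players are lined up, each is offered the path of the next, and the resulting
equilibrium inequalities telescope. Nothing about the shape of the equilibrium is needed.
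\end{abstract}

\section{Introduction}

The Shapley network design game of Anshelevich et al.\ \cite{ADK} models a network that is paid
for by its users. Each of $n$ players selects a path from her source to her sink, and the cost of
an edge is divided evenly among those who select it. A cheapest network that serves everyone may be
unstable, since some player may pay less on another route. The price of stability measures what it
costs to rule this out: it compares the cheapest Nash equilibrium with the cheapest network.

Anshelevich et al.\ used the potential function of Rosenthal \cite{Ros} to bound the price of
stability by the harmonic number $H(n)$, and showed that this is tight in directed networks.
Much of the later work concerns undirected networks with a single sink.
When every other vertex hosts a player, Fiat et al.\ \cite{FKL} obtained $O(\log\log n)$,
Lee and Ligett \cite{LL} obtained $O(\log\log\log n)$, and Bil\`o et al.\ \cite{BFM} obtained a constant.
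Freeman et al.\ \cite{FHP} extended the constant bound to quasi-bipartite graphs.
For arbitrary graphs and sources, Li \cite{Li} proved the bound $O(\log n/\log\log n)$.
Mamageishvili \cite{Mam} recently improved it to $O(\log\log n)$ by analyzing global minimizers of
the potential. His proof reroutes blocks of players simultaneously through randomly chosen members,
applies concavity and subadditivity estimates for $H$, and combines the results over many block sizes.
Li's proof is the shorter of the two and the closest to ours.

\medskip
\noindent\textbf{Our results:} We give a simpler proof of Li's theorem that the price of stability
of undirected single sink games with $n$ players is $O({\log n\over\log\log n})$.
The proof bounds the cost of every equilibrium whose potential is at most that of an optimal solution.

From Li we take the Euler tour of the optimum, the deviation to a neighbor's path, and the plan of
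playing inequality (\ref{eq:key}) below against the potential. What changes is the way that
inequality is proved. Li first takes the equilibrium to be a tree, a reduction that he states
without proof. He cuts the paths of two players at their least common ancestor, lets each deviate
toward the other, and adds the two inequalities. A cut argument in the tree then shows that the
resulting subpaths cover every edge.

Our observation is that the cancellation need not take place within each pair. If every player
deviates in one direction only, then the players' \emph{entire costs} cancel along the tour.
This removes the reduction to trees, the common ancestors and subpaths, the reverse deviations and
the cut argument. (Adding incentive constraints around a cycle is a familiar device in mechanism
design; see Rochet \cite{Roc}.) We also replace Li's median load, and the maximization over its
possible values, by one fixed threshold.

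\section{Preliminaries}

Let $G=(V,E)$ be a finite connected undirected graph with edge costs $c_e\ge 0$.
Player $i\in\{1,\ldots,n\}$ has a source $s_i$, and all players have the sink $t$.
An \emph{outcome} $P=(P_1,\ldots,P_n)$ consists of a simple $s_i$--$t$ path $P_i$ for each player.
We view paths as sets of edges. If $f_e$ is the number of these paths that contain $e$, then the
cost of player $i$ and the cost of the outcome are
$$
C_i=\sum_{e\in P_i}{c_e\over f_e}
\qquad\text{and}\qquad
|P|=\sum_{e:\,f_e\ge 1}c_e .
$$
An outcome is a \emph{Nash equilibrium} if no player can lower her cost by changing only her own
path. Let $\OPT$ be an outcome of minimum cost. The \emph{price of stability} is the least cost of a
Nash equilibrium divided by $|\OPT|$.

Write $H(k)=1+{1\over2}+\cdots+{1\over k}$ and $H(0)=0$. The \emph{potential} \cite{Ros,ADK} of an outcome is
$$
\Phi(P)=\sum_{e\in E}c_e\,H(f_e).
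$$
When one player changes her path, both $\Phi$ and her cost fall by $c_e/f_e$ for each edge that she
leaves, and both rise by $c_e/(f_e+1)$ for each edge that she joins. So every improving move lowers
$\Phi$. As there are finitely many outcomes, improving moves started at $\OPT$ must end at a Nash
equilibrium $\NASH$, and
\begin{equation}
\label{eq:pot}
\Phi(\NASH)\le\Phi(\OPT)\le H(n)\,|\OPT|.
\end{equation}

\section{The $O({\log n\over\log\log n})$ Bound for a Single Sink}

Let $\NASH=(P_1,\ldots,P_n)$ be any Nash equilibrium that satisfies (\ref{eq:pot}).
The symbols $f_e$ and $C_i$ now refer to $\NASH$.

The edges of $\OPT$ form a connected graph that contains $t$ and all sources. Double these edges and
follow an Euler tour from $t$. Number the players in the order in which the tour first reaches their
sources, breaking ties arbitrarily. Put $s_0=s_{n+1}=t$, $P_0=P_{n+1}=\emptyset$ and $C_0=C_{n+1}=0$.
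The tour splits into walks from $s_i$ to $s_{i+1}$, for $0\le i\le n$, whose costs $d_i$ add up to $2|\OPT|$.

Player $i$ could follow the tour to $s_{i+1}$ and then take $P_{i+1}$. (Erasing cycles from this walk
to make it a simple path only removes charges.) The first part costs her at most $d_i$.
On the second part she pays what player $i+1$ pays now, except that on each edge outside $P_i$ the share
drops from $c_e/f_e$ to $c_e/(f_e+1)$. Since she cannot gain by deviating,
\begin{equation}
\label{eq:step}
C_i\;\le\; d_i+C_{i+1}-\sum_{e\in P_{i+1}\setminus P_i}{c_e\over f_e(f_e+1)} .
\end{equation}
This also holds for $i=0$, where the left side is $0$ and the sum is at most $C_1$.

Add (\ref{eq:step}) over $i=0,\ldots,n$. The costs $C_i$ cancel. Every edge used in $\NASH$ appears in
at least one of the sums, namely the one in which $i+1$ is its lowest-numbered user. Hence
\begin{equation}
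\label{eq:key}
\sum_{e:\,f_e\ge1}{c_e\over f_e(f_e+1)}\;\le\;2|\OPT|.
\end{equation}

Now fix an integer $k\ge1$. By (\ref{eq:key}), the edges with $1\le f_e<k$ cost at most $2k^2|\OPT|$ in
total. By (\ref{eq:pot}), the edges with $f_e\ge k$ cost at most ${H(n)\over H(k)}|\OPT|$ in total. Thus
$$
|\NASH|\;\le\;\Bigl(2k^2+{H(n)\over H(k)}\Bigr)|\OPT|.
$$
For $n\ge3$ take $k=\lceil\sqrt{\ln n}/\ln\ln n\rceil$. Then $k^2=o({\ln n\over\ln\ln n})$ and
$H(k)\ge\ln k=({1\over2}-o(1))\ln\ln n$, while $H(n)\le 1+\ln n$. The price of stability is therefore at most
$$
(2+o(1)){\ln n\over\ln\ln n}=O\Bigl({\log n\over\log\log n}\Bigr),
$$
and the proof is complete. \hfill$\Box$

\medskip
\noindent\textbf{Remark.} The short argument loses nothing for the equilibria that it covers:
under hypothesis (\ref{eq:pot}) alone, even the constant $2$ is best possible.
Given $k$, let $L=k(k+1)$ and $m=\lceil\exp(1+LH(k))\rceil$. Take a path $v_1,\ldots,v_m$ with edges of
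cost $1$, join each $v_j$ to $t$ by an edge of cost $L$, and place $k$ players at each $v_j$.
If all players go directly to $t$, each pays $k+1$, and any deviation costs at least $1+L/(k+1)=k+1$.
This equilibrium has cost $mL$ and potential $mLH(k)$.
The path together with the edge $v_mt$ is optimal. It has cost $m-1+L$ and potential at least
$\sum_{j=1}^m\ln j\ge m(\ln m-1)\ge mLH(k)$, so (\ref{eq:pot}) holds.
As $k\to\infty$, the number of players $n=km$ satisfies $\ln n\sim k^2\ln k$, and the ratio of the two
costs is asymptotic to $k^2\sim 2\ln n/\ln\ln n$.
This does not conflict with the bound of \cite{Mam}, which concerns global minimizers of $\Phi$.

\end{document}
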